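\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bgam}{\bm{\gamma}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\gch}{\mathop{\rm gch}\nolimits}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\af}{\mathrm{af}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\QLS}{\mathrm{QLS}}
\newcommand{\SLS}{\mathbb{B}^{\frac{\infty}{2}}}
\newcommand{\QB}{\mathrm{QBG}(W)}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ti}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
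\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\begin{document}

\setlength{\baselineskip}{17pt}

\title{\Large\bf
A short proof of the tensor product decomposition theorem \\
for lifts of quantum Lakshmibai-Seshadri paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$, $\mu$ be level-zero dominant integral weights for an
untwisted affine Lie algebra. Naito, Nomoto, and Sagaki determined how the
isomorphism $\QLS(\lambda+\mu) \cong \QLS(\lambda) \otimes \QLS(\mu)$
of crystals of quantum Lakshmibai-Seshadri paths lifts to semi-infinite
paths, and hence how it transforms the degree function.
We give a short proof of their theorem in full generality.
We append a tensor factor of regular shape, and show that an element of
the connected component of the straight-line paths is then the lowest lift
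of its projection that has the given final direction and admits a defining
chain. The theorem follows by applying this fact twice.
\end{abstract}

%
\section{Introduction.}
\label{sec:intro}

Let $\Fg_{\af}$ be an untwisted affine Lie algebra with finite Weyl group
$W$ and coroot lattice $Q^{\vee}$, and let $\lambda, \mu \in P^{+}$ be
level-zero dominant integral weights.
Ishii, Naito, and Sagaki \cite{INS} realized the crystal basis of the
extremal weight module of weight $\lambda$ as the set $\SLS(\lambda)$ of
semi-infinite Lakshmibai-Seshadri (LS) paths.
This crystal projects onto the finite crystal $\QLS(\lambda)$ of quantum LS
(QLS) paths. Every $\eta \in \QLS(\lambda)$ has a distinguished lift
$\pi_{\eta}$ in the connected component $\SLS_{0}(\lambda)$ of the
straight-line path, and lifts can be translated by operators $T_{\xi}$,
$\xi \in Q^{\vee}$.
Both crystals are compatible with sums of weights: there are an isomorphism
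$\Theta:\QLS(\lambda+\mu) \to \QLS(\lambda) \otimes \QLS(\mu)$,
due to Naito and Sagaki \cite{NS05}, and an embedding
$\Xi:\SLS_{0}(\lambda+\mu) \to \SLS(\lambda) \otimes \SLS(\mu)$ lying over it,
due to Kato, Naito, and Sagaki \cite{KNS}.

Naito, Nomoto, and Sagaki \cite[Theorem~3.2]{NNS} computed $\Xi$ from
$\Theta$. They proved that if $\Theta(\eta)=\eta_{1} \otimes \eta_{2}$ and
$w \in W$, then
\begin{equation*}
\Xi(\pi_{\eta} \cdot T_{\wt(w \Rightarrow \kappa(\eta))}) =
\pi_{\eta_{1}} \cdot
T_{\wt(\iota(\eta_{2},w) \Rightarrow \kappa(\eta_{1}))+\zeta(\eta_{2},w)}
\otimes
\pi_{\eta_{2}} \cdot T_{\wt(w \Rightarrow \kappa(\eta_{2}))},
\end{equation*}
where $\iota(\eta_{2},w) \in W$ and $\zeta(\eta_{2},w) \in Q^{\vee}$ are
read off from the quantum Bruhat graph (see Section~\ref{subsec:main}).
Taking weights, they obtained
\begin{equation*}
\deg_{w(\lambda+\mu)}(\eta)=
\deg_{\iota(\eta_{2},w)\lambda}(\eta_{1})+\deg_{w\mu}(\eta_{2})
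-\pair{\lambda}{\zeta(\eta_{2},w)},
\end{equation*}
and from it the recursion of Feigin and Makedonskyi \cite{FM} for the graded
characters of generalized Weyl modules.
Their proof first treats the case that $\eta_{2}$ is a straight line, by
induction along a specially constructed sequence of maximal root operators.
At each step the three translations above, and the quantum Deodhar lifts
that enter them, are recomputed case by case.
The general statement is then reached through similarity maps.

In this paper, we prove the same theorem without following any of these
quantities along the crystal graph. There are three steps.
\begin{enumerate}
\item We view a tensor product of paths as a word whose letters are cosets in
the affine Weyl group. A root operator reflects a block of letters, and this
does not affect whether the word has a defining chain, that is, a
decreasing sequence of representatives (Lemma~\ref{lem:flip}).

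\item Such reflections commute with translating each letter separately.
Therefore the property of being the \emph{lowest} translate that has a
defining chain passes from the straight-line path to its whole connected
component. The lowest translate is found letter by letter, and the rule for
finding it is the recursion that defines $\iota(\eta,w)$ and
$\zeta(\eta,w)$ (Proposition~\ref{prop:word}).

\item We turn the parameter $w$ into an additional tensor factor of shape
$\rho$. The two sides of the theorem are then descriptions of a single
element, read in $\SLS(\lambda+\mu) \otimes \SLS(\rho)$ and in
$\SLS(\lambda) \otimes \SLS(\mu) \otimes \SLS(\rho)$.
\end{enumerate}

The first step is a variant of a known argument. Defining chains come from
the standard monomial theory of Lakshmibai, Musili, and Seshadri. Their
stability under root operators is due to Littelmann \cite{Lit96} for ordinary
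LS paths, and to \cite{KNS} for semi-infinite ones.
Kushwaha, Raghavan, and Viswanath \cite{KRV} give a detailed treatment of the
ordinary case, with the monotonicity of $x \mapsto \max\{x,s_{i}x\}$ and
$x \mapsto \min\{x,s_{i}x\}$ as the basic tool; we use the same tool.
Lowest chains in the semi-infinite order appear in \cite{KNS} as iterated
Deodhar lifts. In finite type, Cartan components of tensor products with
factors of regular shape have also been used to record Weyl group data; see
\cite{SY}. What we add is the second step and its combination with the third.

We use no lemma proved in \cite{NNS}. From \cite{KNS} we take only the
existence of $\Xi$, which the statement presupposes; the descriptions given
there of its image, and of the images of Demazure subcrystals, are not used.

The paper is arranged as follows. In Section~\ref{sec:review}, we set up
notation and state all the results that we quote. In Section~\ref{sec:main},
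we state the theorem (Theorem~\ref{thm:main}), carry out the first two steps
for arbitrary words, and then apply them to paths.

%
\section{Semi-infinite and quantum Lakshmibai-Seshadri paths.}
\label{sec:review}

\subsection{Affine Weyl groups and parabolic cosets.}
\label{subsec:weyl}

Let $\Fg$ be a complex simple Lie algebra with simple roots $\alpha_{i}$,
$i \in I$, root system $\Delta=\Delta^{+} \sqcup \Delta^{-}$, Weyl group $W$,
and length function $\ell$. Let $P^{+}$ be the set of dominant integral
weights, and $\rho \in P^{+}$ the half-sum of the positive roots.
In the coroot lattice $Q^{\vee}$, we write $\xi \ge \xi'$ if $\xi-\xi'$ lies in
$Q^{\vee,+}:=\sum_{i \in I}\BZ_{\ge 0}\alpha_{i}^{\vee}$.
The untwisted affine Lie algebra $\Fg_{\af}$ has index set
$I_{\af}=I \sqcup \{0\}$, null root $\delta$, and Weyl group
\[
W_{\af}=\langle s_{i} \mid i \in I_{\af} \rangle
=\{ut_{\xi} \mid u \in W,\ \xi \in Q^{\vee}\}.
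\]
Weights of $\Fg$ are regarded as level-zero weights of $\Fg_{\af}$, so that
$ut_{\xi}\lambda=u\lambda-\pair{\lambda}{\xi}\delta$. The reflection in a real
root $\alpha+n\delta$ is $s_{\alpha}t_{n\alpha^{\vee}}$.

For $\lambda \in P^{+}$, put
$S_{\lambda}:=\{j \in I \mid \pair{\lambda}{\alpha_{j}^{\vee}}=0\}$ and
\[
W_{\lambda}:=\langle s_{j} \mid j \in S_{\lambda} \rangle, \qquad
Q_{\lambda}^{\vee}:=\sum_{j \in S_{\lambda}}\BZ\alpha_{j}^{\vee}, \qquad
(W_{\lambda})_{\af}:=W_{\lambda} \ltimes Q_{\lambda}^{\vee}.
\]
We write $[x]=[x]_{\lambda}$ for the coset $x(W_{\lambda})_{\af}$;
note that $[x]_{\rho}=\{x\}$. Since $W_{\lambda}$ acts trivially on
$Q^{\vee}/Q_{\lambda}^{\vee}$, we have
\begin{equation} \label{eq:coset}
[ut_{\xi}]=[u't_{\xi'}] \iff
uW_{\lambda}=u'W_{\lambda} \text{ and } \xi-\xi' \in Q_{\lambda}^{\vee}.
\end{equation}
Hence the projection $\cl([ut_{\xi}]):=uW_{\lambda}$ and the translations
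$[x] \cdot T_{\xi}:=[xt_{\xi}]$, $\xi \in Q^{\vee}$, are well defined.
Translations commute with the left action of $W_{\af}$.
For $i \in I_{\af}$, we call $\pair{x\lambda}{\alpha_{i}^{\vee}}$ the
\emph{$i$-slope} of $[x]_{\lambda}$; it is unchanged by translations.

\subsection{Quantum Bruhat graph and the semi-infinite Bruhat order.}
\label{subsec:order}

The quantum Bruhat graph $\QB$ of \cite{BFP} has vertex set $W$. For $u \in W$,
$\alpha \in \Delta^{+}$, and $\chi \in \{0,1\}$, it has an edge
$u \to us_{\alpha}$ of weight $\chi\alpha^{\vee}$ whenever
\begin{equation} \label{eq:edge}
\ell(us_{\alpha})=\ell(u)+1-2\chi\pair{\rho}{\alpha^{\vee}}.
\end{equation}
The weight of a directed path is the sum of the weights of its edges.

\begin{prop} \label{prop:QBG}
Let $u,v,w \in W$ and $\lambda \in P^{+}$.
\begin{enumerate}
\item {\rm(\cite{Po}; see also \cite[Proposition~8.1]{LNSSS1})}
There are directed paths from $u$ to $v$. The shortest ones all have the same
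weight $\wt(u \Rightarrow v) \in Q^{\vee,+}$, and every directed path from $u$
to $v$ has weight $\ge \wt(u \Rightarrow v)$.

\item {\rm(\cite[Theorem~7.1]{LNSSS1})}
The coset $vW_{\lambda}$ has a unique element $\ti{v}$ such that, for each
$v' \in vW_{\lambda}$, some shortest directed path from $w$ to $v'$ passes
through $\ti{v}$.
\end{enumerate}
\end{prop}

The element $\ti{v}$ is the quantum Deodhar lift, denoted by
$\min(vW_{\lambda},\le_{w})$. It equals $w$ if $w \in vW_{\lambda}$, and it
satisfies
\begin{equation} \label{eq:add}
\wt(w \Rightarrow v')=\wt(w \Rightarrow \ti{v})+\wt(\ti{v} \Rightarrow v')
\qquad \text{for all $v' \in vW_{\lambda}$}.
\end{equation}

Set $\sell(ut_{\xi}):=\ell(u)+2\pair{\rho}{\xi}$. The semi-infinite Bruhat
graph has vertex set $W_{\af}$, and an edge $x \to s_{\beta}x$ for each
positive real root $\beta$ with $\sell(s_{\beta}x)=\sell(x)+1$.
We write $x \preceq y$ if it contains a directed path from $x$ to $y$.
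The next lemma is well known.

\begin{lem} \label{lem:order}
Let $u,v \in W$, $\xi,\xi' \in Q^{\vee}$, and $\lambda \in P^{+}$.
\begin{enumerate}
\item $ut_{\xi} \preceq vt_{\xi'}$ if and only if
$\xi' \ge \xi+\wt(u \Rightarrow v)$.
\item Modulo $Q_{\lambda}^{\vee}$, the element $\wt(u \Rightarrow v)$ depends
only on $uW_{\lambda}$ and $vW_{\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollary~4.2.2]{INS}, an edge starting at $ut_{\xi}$ has
$\beta=u\alpha+\chi\delta$ with $\alpha \in \Delta^{+}$ and
$\chi \in \{0,1\}$. For $\beta$ of this form,
$s_{\beta}ut_{\xi}=us_{\alpha}t_{\xi+\chi\alpha^{\vee}}$, and the condition on
$\sell$ is \eqref{eq:edge}. So $ut_{\xi} \preceq vt_{\xi'}$ if and only if
$\QB$ has a directed path from $u$ to $v$ of weight $\xi'-\xi$.
For $z \in W$ and $j \in I$, both $z \to zs_{j}$ and $zs_{j} \to z$ are edges
of $\QB$, one of weight $0$ and the other of weight $\alpha_{j}^{\vee}$.
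Together with Proposition~\ref{prop:QBG}\,(1), this shows that the weights of
the paths from $u$ to $v$ form the set $\wt(u \Rightarrow v)+Q^{\vee,+}$,
which gives (1). It also shows that multiplying $u$ or $v$ on the right by
$s_{j}$ changes $\wt(u \Rightarrow v)$ by $0$ or $\pm\alpha_{j}^{\vee}$,
which gives (2).
\end{proof}

Fix $i \in I_{\af}$. For $x \in W_{\af}$, we have $x \prec s_{i}x$ if
$\pair{x\rho}{\alpha_{i}^{\vee}}>0$, and $s_{i}x \prec x$ otherwise
(\cite[Remark~4.1.3]{INS}). Let $x^{+}$ be the larger and $x^{-}$ the smaller
of $x$ and $s_{i}x$. The lifting property of the semi-infinite Bruhat order
(\cite[Lemma~2.3.6]{NS16}, for the weight $\rho$) states that
\begin{equation} \label{eq:lift}
x \preceq y \quad \Longrightarrow \quad
x^{+} \preceq y^{+} \text{ and } x^{-} \preceq y^{-}.
\end{equation}
If $x^{-1}\alpha_{i}=\alpha+n\delta$ with $\alpha \in \Delta$, then
$[x]_{\lambda}$ has $i$-slope $\pair{\lambda}{\alpha^{\vee}}$, and
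$s_{i}x=xs_{\alpha}t_{n\alpha^{\vee}}$. Consequently,
\begin{equation} \label{eq:sign}
\begin{cases}
x=x^{-} & \text{if $[x]$ has positive $i$-slope}, \\
x=x^{+} & \text{if $[x]$ has negative $i$-slope}, \\
[x^{+}]=[x^{-}]=[x] & \text{if $[x]$ has $i$-slope $0$}.
\end{cases}
\end{equation}

\subsection{Semi-infinite Lakshmibai-Seshadri paths.}
\label{subsec:SLS}

Let $\lambda \in P^{+}$. Each coset $[x]_{\lambda}$ has a unique Peterson
representative, namely an element that keeps positive every positive real
root $\beta$ with $\pair{\lambda}{\beta^{\vee}}=0$ (see \cite[Sect.~10]{LS10}).

\begin{dfn}[\cite{INS}]
The set $\SLS(\lambda)$ of semi-infinite LS paths of shape $\lambda$ consists
of the sequences $\pi=(x_{1},\dots,x_{s};\sigma_{0},\dots,\sigma_{s})$ of
Peterson representatives $x_{1} \succ \dots \succ x_{s}$ and rational numbers
$0=\sigma_{0}<\dots<\sigma_{s}=1$ with the following property.
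For each $k<s$, one can pass from $x_{k+1}$ to $x_{k}$, through Peterson
representatives, along edges $x \to s_{\beta}x$ with
$\sigma_{k}\pair{x\lambda}{\beta^{\vee}} \in \BZ$.
\end{dfn}

We regard $\pi$ as the step function with value $[x_{k}]$ on
$(\sigma_{k-1},\sigma_{k})$, ignoring values at finitely many points, and set
\[
\kappa(\pi):=[x_{s}], \qquad
\wt(\pi):=\sum_{k=1}^{s}(\sigma_{k}-\sigma_{k-1})x_{k}\lambda.
\]
The straight-line path $\pi_{\lambda}$ is the constant function $[e]$.
More generally, we regard
$\bpi=\pi_{1} \otimes \dots \otimes \pi_{n} \in
\SLS(\lambda_{1}) \otimes \dots \otimes \SLS(\lambda_{n})$
as the step function on $[0,n]$ obtained by concatenating the factors.
Applying $\cl$ or $T_{\xi}$ to all of its values defines $\cl(\bpi)$ and
$\bpi \cdot T_{\xi}$; for $n=1$, these are the operations used in \cite{NNS}.

For $i \in I_{\af}$, let $H=H_{i}^{\bpi}$ be the continuous function on $[0,n]$
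with $H(0)=0$ whose derivative is the $i$-slope of $\bpi$. Its values at
$0,1,\dots,n$ and all of its local minima are integers
(\cite[Lemma~4.5]{Lit95}, \cite[Remark~2.4.3]{NS16}).
Let $h$ be the minimum of $H$. If $H(n)=h$, then $f_{i}\bpi=\bzero$.
Otherwise, put
\begin{equation} \label{eq:tau}
\tau_{0}:=\max\{t \mid H(t)=h\}, \qquad
\tau_{1}:=\min\{t>\tau_{0} \mid H(t)=h+1\}.
\end{equation}
Then $H$ is strictly increasing on $[\tau_{0},\tau_{1}]$, and $f_{i}\bpi$ is
obtained by multiplying the values of $\bpi$ on $(\tau_{0},\tau_{1})$ by
$s_{i}$ on the left. The operator $e_{i}$ is defined symmetrically, and
$e_{i}\bpi'=\bpi$ if and only if $f_{i}\bpi=\bpi'$.
For $n=1$, this is the crystal structure of \cite[Sect.~3.1]{INS}.
For $n>1$, it is the usual path form of the tensor product rule
(see \cite[Sect.~2]{Lit95}), under which $f_{i}$ acts on the left factor of
$b_{1} \otimes b_{2}$ exactly when $\vp_{i}(b_{1})>\ve_{i}(b_{2})$.

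A subscript $0$, as in $\SLS_{0}(\lambda)$ or
$(\SLS(\lambda) \otimes \SLS(\mu))_{0}$, indicates the connected component of
the tensor product of straight-line paths. Each factor of an element of such a
component lies in the corresponding $\SLS_{0}(\lambda_{l})$, because a root
operator acts on one factor at a time.

\begin{lem} \label{lem:T}
The component $(\SLS(\lambda_{1}) \otimes \dots \otimes \SLS(\lambda_{n}))_{0}$
is stable under every $T_{\xi}$.
\end{lem}

\begin{proof}
For $x \in W_{\af}$, let $\bpi^{x}$ be the tensor product of the constant paths
$[x]_{\lambda_{l}}$. If $x \prec s_{i}x$, then $H_{i}^{\bpi^{x}}$ is weakly
increasing by \eqref{eq:sign}, and applying $f_{i}$ as often as possible turns
$\bpi^{x}$ into $\bpi^{s_{i}x}$. So all the $\bpi^{x}$ lie in the component.
Since $T_{\xi}$ preserves slopes and commutes with left multiplication, it
commutes with the root operators. Thus
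$(X\bpi^{e}) \cdot T_{\xi}=X\bpi^{t_{\xi}}$ for every monomial $X$ in them.
\end{proof}

\subsection{Quantum Lakshmibai-Seshadri paths and the degree function.}
\label{subsec:QLS}

The set $\QLS(\lambda)$ of QLS paths of shape $\lambda$ is the image of
$\SLS(\lambda)$ under $\cl$; for its description by the parabolic quantum
Bruhat graph, see \cite{LNSSS2} and \cite[Sect.~6.2]{NS16}.
We write its elements as
\begin{equation} \label{eq:eta}
\eta=(v_{1},\dots,v_{s};\sigma_{0},\dots,\sigma_{s}),
\end{equation}
where $v_{k}$ is the shortest element of the coset taken by $\eta$ on
$(\sigma_{k-1},\sigma_{k})$, and $v_{k} \ne v_{k+1}$.
Set $\kappa(\eta):=v_{s}$,
$\wt(\eta):=\sum_{k}(\sigma_{k}-\sigma_{k-1})v_{k}\lambda$, and
$\eta_{\lambda}:=\cl(\pi_{\lambda})$.
The root operators are given by the rule of Section~\ref{subsec:SLS}, with
$s_{i}$ replaced by its image in $W$. Hence $\cl$ commutes with them, on tensor
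products as well.

\begin{thm} \label{thm:known}
Let $\lambda,\mu \in P^{+}$.
\begin{enumerate}
\item {\rm(\cite[Theorem~3.2 and Proposition~3.23]{NS05})}
The crystal $\QLS(\lambda)$ is connected, and there is a unique crystal
isomorphism $\Theta:\QLS(\lambda+\mu) \to \QLS(\lambda) \otimes \QLS(\mu)$
with $\Theta(\eta_{\lambda+\mu})=\eta_{\lambda} \otimes \eta_{\mu}$.

\item {\rm(\cite[Theorem~3.1]{KNS})}
There is a unique crystal isomorphism
$\Xi:\SLS_{0}(\lambda+\mu) \to (\SLS(\lambda) \otimes \SLS(\mu))_{0}$
with $\Xi(\pi_{\lambda+\mu})=\pi_{\lambda} \otimes \pi_{\mu}$.

\item {\rm(\cite[Lemma~6.2.3]{NS16})}
Each $\eta \in \QLS(\lambda)$ has exactly one lift
$\pi_{\eta} \in \SLS_{0}(\lambda)$ under $\cl$ with
$\kappa(\pi_{\eta})=[\kappa(\eta)]$.
\end{enumerate}
\end{thm}

We have $\cl \circ\, \Xi=\Theta \circ \cl$, since both maps commute with the
root operators and they agree at $\pi_{\lambda+\mu}$.
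For $\eta \in \QLS(\lambda)$ as in \eqref{eq:eta} and $w \in W$, put
$v_{s+1}:=w$ and
\[
\deg_{w\lambda}(\eta):=
-\sum_{k=1}^{s}\sigma_{k}\pair{\lambda}{\wt(v_{k+1} \Rightarrow v_{k})}.
\]
The definition in \cite{NNS} uses the parabolic quantum Bruhat graph, and gives
the same number by \cite[Lemma~7.2]{LNSSS2}. Finally, let
$\gch_{w\lambda}\QLS(\lambda):=
\sum_{\eta \in \QLS(\lambda)}q^{\deg_{w\lambda}(\eta)}e^{\wt(\eta)}$.

%
\section{Main result and its proof.}
\label{sec:main}

\subsection{Main result.}
\label{subsec:main}

Let $\nu_{1},\dots,\nu_{s} \in P^{+}$ and $v_{1},\dots,v_{s},w \in W$.
Starting from $\ti{v}_{s+1}:=w$ and $\ti{\xi}_{s+1}:=0$, define
\begin{equation} \label{eq:rec}
\ti{v}_{k}:=\min(v_{k}W_{\nu_{k}},\le_{\ti{v}_{k+1}}), \qquad
\ti{\xi}_{k}:=\ti{\xi}_{k+1}+\wt(\ti{v}_{k+1} \Rightarrow \ti{v}_{k})
\end{equation}
for $k=s,\dots,1$. For $\eta \in \QLS(\nu)$ as in \eqref{eq:eta}, we run this
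recursion with all $\nu_{k}$ equal to $\nu$, and set
\[
\iota(\eta,w):=\ti{v}_{1}, \qquad \zeta(\eta,w):=\ti{\xi}_{1}.
\]
We also let $\ti{\pi}(\eta,w)$ be the step function with value
$[\ti{v}_{k}t_{\ti{\xi}_{k}}]_{\nu}$ on $(\sigma_{k-1},\sigma_{k})$.
That it is a semi-infinite LS path will come out of the proof.

\begin{thm}[{\cite[Theorem~3.2]{NNS}}] \label{thm:main}
Let $\lambda,\mu \in P^{+}$, $w \in W$, and $\eta \in \QLS(\lambda+\mu)$.
If $\Theta(\eta)=\eta_{1} \otimes \eta_{2}$, then
\begin{equation} \label{eq:main}
\Xi(\pi_{\eta} \cdot T_{\wt(w \Rightarrow \kappa(\eta))}) =
\pi_{\eta_{1}} \cdot
T_{\wt(\iota(\eta_{2},w) \Rightarrow \kappa(\eta_{1}))+\zeta(\eta_{2},w)}
\otimes
\pi_{\eta_{2}} \cdot T_{\wt(w \Rightarrow \kappa(\eta_{2}))}.
\end{equation}
\end{thm}

\begin{cor}[{\cite[Sect.~1 and Corollary~3.3]{NNS}}] \label{cor:main}
Under the same hypotheses,
\begin{equation} \label{eq:deg}
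\deg_{w(\lambda+\mu)}(\eta)=
\deg_{\iota(\eta_{2},w)\lambda}(\eta_{1})+\deg_{w\mu}(\eta_{2})
-\pair{\lambda}{\zeta(\eta_{2},w)}.
\end{equation}
Consequently,
\begin{equation} \label{eq:gch}
\gch_{w(\lambda+\mu)}\QLS(\lambda+\mu)=
\sum_{\psi \in \QLS(\mu)}e^{\wt(\psi)}
q^{\deg_{w\mu}(\psi)-\pair{\lambda}{\zeta(\psi,w)}}
\gch_{\iota(\psi,w)\lambda}\QLS(\lambda).
\end{equation}
\end{cor}

Both statements are proved in Section~\ref{subsec:proof}.

\subsection{Words and defining chains.}
\label{subsec:words}

Throughout this subsection, $\nu_{1},\dots,\nu_{m} \in P^{+}$ are fixed.
A \emph{word} is a sequence $\bc=(c_{1},\dots,c_{m})$ with
$c_{k} \in W_{\af}/(W_{\nu_{k}})_{\af}$; it need not come from a path.
A \emph{defining chain} for $\bc$ is a sequence
$x_{1} \succeq \dots \succeq x_{m}$ in $W_{\af}$ with $x_{k} \in c_{k}$ for all
$k$. We call $\bc$ \emph{standard} if it has one. For instance, the word
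$\be:=([e],\dots,[e])$ is standard.

\begin{dfn} \label{dfn:flip}
Let $i \in I_{\af}$. A word $\bc'$ is an \emph{$i$-flip} of $\bc$ if it is
obtained by multiplying a block $c_{k_{0}},\dots,c_{k_{1}}$ by $s_{i}$ on the
left, where
\begin{enumerate}
\item[(a)] every letter of the block has positive $i$-slope;
\item[(b)] the last nonzero $i$-slope before the block, if any, is negative;
\item[(c)] the first nonzero $i$-slope after the block, if any, is positive.
\end{enumerate}
We write $\sim$ for the equivalence relation generated by the $i$-flips,
$i \in I_{\af}$.
\end{dfn}

\begin{lem} \label{lem:flip}
If $\bc \sim \bc'$, then $\bc$ is standard if and only if $\bc'$ is.
\end{lem}

\begin{proof}
We may assume that $\bc'$ is an $i$-flip of $\bc$. Let $a<k_{0}$ and $b>k_{1}$
be the positions of the letters in (b) and (c), with $a=0$ or $b=m+1$ if the
letter does not exist. Let $(x_{k})$ be a defining chain for either of the two
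words. By \eqref{eq:sign}, $x_{a}=x_{a}^{+}$ if $a \ge 1$, and
$x_{b}=x_{b}^{-}$ if $b \le m$. So \eqref{eq:lift} gives, for each $a \le r<b$,
\[
x_{1} \succeq \dots \succeq x_{a} \succeq
x_{a+1}^{+} \succeq \dots \succeq x_{r}^{+} \succeq
x_{r+1}^{-} \succeq \dots \succeq x_{b-1}^{-} \succeq
x_{b} \succeq \dots \succeq x_{m}.
\]
Again by \eqref{eq:sign}, we have $x_{k}^{-} \in c_{k}$ and
$x_{k}^{+} \in c_{k}'$ for $k_{0} \le k \le k_{1}$. For the remaining $k$ with
$a<k<b$, the slope is $0$, and both $x_{k}^{\pm}$ lie in $c_{k}=c_{k}'$.
Hence $r=k_{0}-1$ yields a defining chain for $\bc$, and $r=k_{1}$ yields one
for $\bc'$.
\end{proof}

For $\bgam=(\gamma_{1},\dots,\gamma_{m}) \in (Q^{\vee})^{m}$, put
$\bc \cdot \bgam:=(c_{1} \cdot T_{\gamma_{1}},\dots,c_{m} \cdot T_{\gamma_{m}})$.
Translations preserve slopes and commute with left multiplication, so
\begin{equation} \label{eq:transl}
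\bc \sim \bc' \quad \Longrightarrow \quad
\bc \cdot \bgam \sim \bc' \cdot \bgam.
\end{equation}

\begin{prop} \label{prop:word}
Suppose that $\nu_{m}=\rho$. Let $\bc \sim \be$ be a word with $c_{m}=\{w\}$,
$w \in W$, and write $\cl(c_{k})=v_{k}W_{\nu_{k}}$. Define $\ti{v}_{k}$ and
$\ti{\xi}_{k}$ by \eqref{eq:rec}, starting from $\ti{v}_{m}=w$ and
$\ti{\xi}_{m}=0$. Then $c_{k}=[\ti{v}_{k}t_{\ti{\xi}_{k}}]$ for all $k$.
\end{prop}

\begin{proof}
Put $y_{k}:=\ti{v}_{k}t_{\ti{\xi}_{k}}$. By Lemma~\ref{lem:order}\,(1),
$y_{1} \succeq \dots \succeq y_{m}$.
By Lemma~\ref{lem:flip}, $\bc$ has a defining chain $x_{k}=u_{k}t_{\xi_{k}}$,
where $u_{k} \in v_{k}W_{\nu_{k}}$ and $x_{m}=w=y_{m}$.
Set $\gamma_{k}:=\ti{\xi}_{k}-\xi_{k}$. By \eqref{eq:coset},
$\bc \cdot \bgam=([y_{1}],\dots,[y_{m}])$, and it is enough to prove that
$\gamma_{k} \in Q_{\nu_{k}}^{\vee}$ for all $k$.
We bound $\gamma_{k}$ from both sides.

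First, $x_{k} \succeq y_{k}$ by descending induction on $k$. Indeed, if
$x_{k+1} \succeq y_{k+1}$, then $x_{k} \succeq y_{k+1}$, so
Lemma~\ref{lem:order}\,(1) and \eqref{eq:add} give
\[
\xi_{k} \ge \ti{\xi}_{k+1}+\wt(\ti{v}_{k+1} \Rightarrow u_{k})
=\ti{\xi}_{k}+\wt(\ti{v}_{k} \Rightarrow u_{k}),
\]
that is, $x_{k} \succeq y_{k}$. In particular, $\gamma_{k} \le 0$.

Second, $\bc \cdot \bgam$ is standard, having the defining chain $(y_{k})$.
By \eqref{eq:transl} and Lemma~\ref{lem:flip}, the word
$\be \cdot \bgam=([t_{\gamma_{1}}],\dots,[t_{\gamma_{m}}])$ is standard too.
Its last letter is $\{e\}$, because $\gamma_{m}=0$ and $\nu_{m}=\rho$.
Hence each coset $[t_{\gamma_{k}}]$ contains an element $\succeq e$. By
Lemma~\ref{lem:order}\,(1) and \eqref{eq:coset}, this implies
$\gamma_{k} \in Q^{\vee,+}+Q_{\nu_{k}}^{\vee}$.

Thus, for $j \notin S_{\nu_{k}}$, the coefficient of $\alpha_{j}^{\vee}$ in
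$\gamma_{k}$ is both $\le 0$ and $\ge 0$. This proves the proposition.
\end{proof}

\subsection{Tensor products with a regular last factor.}
\label{subsec:regular}

\begin{prop} \label{prop:comp}
Let $\lambda_{1},\dots,\lambda_{n} \in P^{+}$ and $w \in W$. Suppose that
\[
\pi_{1} \otimes \dots \otimes \pi_{n} \otimes \pi' \in
(\SLS(\lambda_{1}) \otimes \dots \otimes \SLS(\lambda_{n})
\otimes \SLS(\rho))_{0}
\]
satisfies $\cl(\pi')=(w;0,1)$ and $\kappa(\pi')=[w]$.
Put $\eta_{l}:=\cl(\pi_{l})$, and define
\[
w_{n}:=w, \quad \zeta_{n}:=0, \qquad
w_{l-1}:=\iota(\eta_{l},w_{l}), \quad
\zeta_{l-1}:=\zeta_{l}+\zeta(\eta_{l},w_{l}).
\]
Then $\pi_{l}=\ti{\pi}(\eta_{l},w_{l}) \cdot T_{\zeta_{l}}$ for
$1 \le l \le n$.
\end{prop}

\begin{proof}
Join the given element to the tensor product of straight-line paths by a finite
sequence of edges of the crystal graph. Choose $N \ge 1$ such that every element
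along the way is constant on each interval $((k-1)/N,\,k/N)$, for
$1 \le k \le m:=(n+1)N$. Listing the values on these intervals turns each of
these elements into a word. The first word is $\be$; let $\bc$ be the last.

We claim that each edge $\bpi \to f_{i}\bpi$ in the sequence becomes an
$i$-flip. Let $H$, $h$, $\tau_{0}$, $\tau_{1}$ be as in \eqref{eq:tau}, now on
$[0,n+1]$. The slopes on $(\tau_{0},\tau_{1})$ are positive, so $\bpi$ and
$f_{i}\bpi$ differ exactly there. This interval therefore corresponds to a
block of letters satisfying condition (a) of Definition~\ref{dfn:flip}.
Condition (b) holds because $H \ge H(\tau_{0})$ on $[0,\tau_{0}]$.
The minimum of $H$ on $[\tau_{1},n+1]$ is attained at an endpoint or at a local
minimum, so it is an integer, and it exceeds $h$ by the choice of $\tau_{0}$.
Hence $H \ge h+1=H(\tau_{1})$ on this interval, which gives (c).

So $\bc \sim \be$, and Proposition~\ref{prop:word} expresses $\bc$ through the
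recursion \eqref{eq:rec}. A repeated coset leaves $(\ti{v}_{k},\ti{\xi}_{k})$
unchanged, since $\min(vW_{\nu},\le_{u})=u$ for $u \in vW_{\nu}$ and
$\wt(u \Rightarrow u)=0$. The recursion therefore stays at $(w,0)$ throughout
$\pi'$. If it enters $\pi_{l}$ from the right at $(w_{l},\zeta_{l})$, then it
produces the values of $\ti{\pi}(\eta_{l},w_{l}) \cdot T_{\zeta_{l}}$ and leaves
at $(w_{l-1},\zeta_{l-1})$. The assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu \in P^{+}$, $\eta \in \QLS(\nu)$, and $w \in W$ be arbitrary.
The crystal $\QLS(\nu) \otimes \QLS(\rho)$ is connected by
Theorem~\ref{thm:known}\,(1), so some monomial in the root operators sends
$\eta_{\nu} \otimes \eta_{\rho}$ to $\eta \otimes (w;0,1)$.
Applying it to $\pi_{\nu} \otimes \pi_{\rho}$, we obtain
\[
\pi \otimes \pi' \in (\SLS(\nu) \otimes \SLS(\rho))_{0}
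\quad \text{with} \quad \cl(\pi)=\eta, \quad \cl(\pi')=(w;0,1).
\]
By Lemma~\ref{lem:T}, we may translate this element so that $\kappa(\pi')=[w]$.

Proposition~\ref{prop:comp} with $n=1$ gives $\pi=\ti{\pi}(\eta,w)$.
In particular, $\ti{\pi}(\eta,w)$ lies in $\SLS_{0}(\nu)$. By \eqref{eq:coset}
and Lemma~\ref{lem:order}\,(2), its final direction is
\[
[\ti{v}_{s}t_{\wt(w \Rightarrow \ti{v}_{s})}]
=[\kappa(\eta)t_{\wt(w \Rightarrow \kappa(\eta))}].
\]
Its translate by $-\wt(w \Rightarrow \kappa(\eta))$ is again in $\SLS_{0}(\nu)$
by Lemma~\ref{lem:T}, and so has the properties that characterize $\pi_{\eta}$.
Thus, for all $\nu$, $\eta$, and $w$,
\begin{equation} \label{eq:one}
\ti{\pi}(\eta,w)=\pi_{\eta} \cdot T_{\wt(w \Rightarrow \kappa(\eta))}.
\end{equation}

Now take $\nu=\lambda+\mu$. The map $\Xi \otimes \id$ commutes with the root
operators, and sends $\pi_{\nu} \otimes \pi_{\rho}$ to
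$\pi_{\lambda} \otimes \pi_{\mu} \otimes \pi_{\rho}$. Hence
\[
\Xi(\pi) \otimes \pi' \in
(\SLS(\lambda) \otimes \SLS(\mu) \otimes \SLS(\rho))_{0},
\qquad \cl(\Xi(\pi))=\Theta(\eta)=\eta_{1} \otimes \eta_{2}.
\]
Proposition~\ref{prop:comp} with $n=2$ gives
\begin{equation} \label{eq:two}
\Xi(\ti{\pi}(\eta,w))=
\ti{\pi}(\eta_{1},\iota(\eta_{2},w)) \cdot T_{\zeta(\eta_{2},w)}
\otimes \ti{\pi}(\eta_{2},w).
\end{equation}
Substituting \eqref{eq:one} for each of the three paths in \eqref{eq:two},
we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\eta \in \QLS(\nu)$ as in \eqref{eq:eta}, summation by parts gives
\[
\sum_{k=1}^{s}(\sigma_{k}-\sigma_{k-1})\ti{\xi}_{k}
=\sum_{k=1}^{s}\sigma_{k}\wt(\ti{v}_{k+1} \Rightarrow \ti{v}_{k}).
\]
So Lemma~\ref{lem:order}\,(2) shows that
$\wt(\ti{\pi}(\eta,w))=\wt(\eta)+\deg_{w\nu}(\eta)\delta$.
Also, $T_{\xi}$ subtracts $\pair{\lambda}{\xi}\delta$ from the weight of a path
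of shape $\lambda$. Comparing the coefficients of $\delta$ in the weights of the
two sides of \eqref{eq:two} now gives \eqref{eq:deg}.
Since $\Theta$ is a weight-preserving bijection, summing
$q^{\deg_{w(\lambda+\mu)}(\eta)}e^{\wt(\eta)}$ first over $\eta_{1}$ and then
over $\eta_{2}$ gives \eqref{eq:gch}.
\end{proof}

\end{document}
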